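\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hgt}{ht}

\title[Glauber dynamics on chordal graphs with $\Delta+2$ colors]{Truncated Colorwise Tensorization and Rapid Mixing of the\\ Glauber Dynamics on Chordal Graphs with $\Delta+2$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
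Jerrum's conjecture asserts that the Glauber dynamics for proper $q$-colorings of a graph of maximum degree $\Delta$ mixes in polynomial time whenever $q\geq\Delta+2$. We prove it for all chordal graphs, with no restriction on the degrees or the clique sizes. The mixing time on $n$ vertices is at most $\Delta^{O(1)}n\log^2 n$, and it has the optimal order $n\log n$ when $\Delta$ is bounded. The previous polynomial bound for this class required $q\geq(1+\varepsilon)(\Delta+1)$ for a fixed $\varepsilon>0$ (Heinrich, 2020).

We build on the colorwise tensorization of Wang, Yoshida and Zhang, who combine color symmetry with an induction over simplicial vertices to bound entropy by the effect of Kempe swaps. Their inequality involves Kempe components of all sizes. We show that the induction can be truncated: the error caused by discarding large components is a small fraction of the quantity being bounded. For variance, it suffices to keep the components whose height is below an absolute constant. Single-site updates simulate the remaining swaps efficiently.
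\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest way to randomize a proper coloring of a graph is to recolor one vertex at a time. How many colors this procedure needs in order to converge quickly is a central question in the study of Markov chains.

\begin{definition}[Glauber dynamics]
Let $G=(V,E)$ be a graph and let $\sigma\in[q]^V$ be a proper coloring. One step of the Glauber dynamics picks a uniformly random vertex $v$ and gives it a uniformly random color among those absent from its neighborhood.
\end{definition}

If $G$ has maximum degree $\Delta$ and $q\geq\Delta+2$, this chain converges to the uniform distribution $\mu$ on proper $q$-colorings. With $\Delta+1$ colors it cannot move at all on a clique of size $\Delta+1$. The following conjecture goes back to Jerrum~\cite{Jer95}; see also~\cite{CLMM23,Haq26}. The degree is allowed to grow with the number $n$ of vertices.

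\begin{conjecture}\label{conj}
For $q\geq\Delta+2$, the Glauber dynamics mixes in time polynomial in $n$.
\end{conjecture}

For general graphs, Jerrum's condition $q>2\Delta$ was improved in~\cite{Vig99,CDM19,CV25}, and Yang~\cite{Yan26} recently obtained rapid mixing above $(1+1/e)\Delta$. Fewer colors suffice in special classes. Chen and Liu~\cite{CL26} need $(1+\varepsilon)\Delta$ colors when the girth is at least five and $\Delta$ is large. Chen, Liu, Mani and Moitra~\cite{CLMM23} need $\Delta+3$ colors when the girth is large in terms of $\Delta$. Haqi~\cite{Haq26} needs $\Delta+5$ colors on line graphs.

A graph is \emph{chordal} if all its induced cycles are triangles. Heinrich~\cite{Hei20} studied Conjecture~\ref{conj} for these graphs and proved polynomial mixing for $q\geq(1+\varepsilon)(\Delta+1)$ with $\varepsilon>0$ fixed. He also proved the conjecture for graphs of bounded treewidth, which covers chordal graphs with cliques of bounded size. This left the conjecture open for the class as a whole. Colorings of a chordal graph are easy to sample directly, so the question here concerns the dynamics itself.

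\medskip
\noindent\textbf{Challenges at the threshold $q=\Delta+2$.}\,\,
A \emph{Kempe component} of $\sigma$ is a connected component $K$ of the subgraph induced by two colors. Exchanging the two colors on $K$ gives a proper coloring $\sigma^K$. Such swaps are well understood on chordal graphs. Heinrich~\cite{Hei20} used them as an intermediate step. Wang, Yoshida and Zhang~\cite{WYZ26} proved an \emph{approximate colorwise tensorization of entropy} (ACTE), which gives optimal mixing for the Wang--Swendsen--Koteck\'y dynamics. That chain resamples all components of a color pair at once.

It is much harder to pass from swaps to single-site updates when $q=\Delta+2$. In the tree-like parts of a chordal graph, Kempe components are nearly critical branching processes, so they are often large. In a large clique, a vertex may have only two available colors, so there is little room to take a component apart. One graph can combine these features at many scales. This leads to the following question.

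\begin{center}
\emph{Does colorwise tensorization survive when only simple Kempe components may be swapped?}
\end{center}

\subsection{Our Contributions}
We show that it does, and we deduce Conjecture~\ref{conj} for chordal graphs. Throughout, $G$ has $n\geq2$ vertices, $\Delta\geq2$ is an upper bound on its degrees, and $q\geq\Delta+2$.

\subsubsection{A Truncated Form of Colorwise Tensorization}
We regard the color pair as part of a Kempe component. Thus a single vertex may form a component for several pairs. A component $K$ has \emph{width} at most $d$ if its vertices can be listed so that, in every prefix of the list, at most $d$ vertices have a neighbor in $K$ outside that prefix.

\begin{definition}[Truncated colorwise tensorization]\label{def:tct}
For a function $g$ on proper colorings, let
\[
\cF_{M,d}(g)=\E_{\sigma\sim\mu}\sum_K\bigl(g(\sigma)-g(\sigma^K)\bigr)^2,
\]
where $K$ ranges over the Kempe components of $\sigma$ with at most $M$ vertices and width at most $d$. We say that $\mu$ satisfies \emph{$(M,d)$-truncated colorwise tensorization of variance} with constant $A$ if $\Var f\leq A\,\cF_{M,d}(f)$ for all $f$. The version for \emph{entropy} is $\Ent f\leq A\,\cF_{M,d}(\sqrt f)$ for all $f\geq0$.
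\end{definition}

The components of one color pair are swapped independently under $\mu$, so ACTE implies the entropy inequality with $M=d=\infty$. The truncated inequalities have the advantage that they control the Glauber dynamics. Let $\Var_v$ denote variance given all colors outside $v$, and put $\cE(g)=\sum_v\E\Var_v g$.

\begin{theorem}[Comparison with single-site updates]\label{thm:compare}
For every graph and all integers $M,d\geq1$,
\[
\cF_{M,d}(g)\leq(qM)^{d+5}\,\cE(g).
\]
\end{theorem}

A polynomial bound therefore needs $d$ to be independent of both $n$ and $\Delta$. Our main technical result achieves this for variance.

\begin{theorem}[Truncated tensorization on chordal graphs]\label{thm:tct}
There is an absolute constant $D$ such that, for every chordal graph, $\mu$ satisfies
\begin{enumerate}
\item $(q^D,D)$-truncated colorwise tensorization of variance with constant $6$;
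\item $(216q^4,\infty)$-truncated colorwise tensorization of entropy with constant $24$.
\end{enumerate}
\end{theorem}

\subsubsection{Rapid Mixing with $\Delta+2$ Colors}

\begin{theorem}[Jerrum's conjecture for chordal graphs]\label{thm:main}
There is an absolute constant $C$ such that, for every chordal graph and every $q\geq\Delta+2$, the relaxation and mixing times of the Glauber dynamics satisfy
\[
T_{\mathrm{rel}}\leq\Delta^C n,\qquad T_{\mathrm{mix}}\leq\Delta^C n\log^2 n.
\]
\end{theorem}

The maximum degree is less than $n$, so this is one polynomial bound for all chordal graphs, including all interval graphs and split graphs. Cliques show that $\Delta+2$ cannot be lowered. The second logarithm can be removed at a larger cost in $\Delta$.

\begin{theorem}[Optimal mixing for bounded degree]\label{thm:optimal}
There is an absolute constant $C$ such that, for every chordal graph and every $q\geq\Delta+2$,
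\[
T_{\mathrm{mix}}\leq\Delta^{C\log\Delta}\,n\log n.
\]
\end{theorem}

For fixed $\Delta$ and $q$, this matches the $\Omega(n\log n)$ lower bound of Hayes and Sinclair~\cite{HS07}. Optimal mixing was known for some subclasses, such as regular trees~\cite{MSW04} and line graphs of trees~\cite{Wan26}, where fewer colors also suffice.

\begin{remark}[Scope]
We do not prove Conjecture~\ref{conj} for general graphs. We also do not prove an $O(n\log n)$ bound with a constant independent of $\Delta$. The exponent in Theorem~\ref{thm:main} is very large, and we have not optimized it.
\end{remark}

\subsection{Technical Overview}
The starting point is the idea of~\cite{WYZ26}. Deleting a simplicial vertex preserves the uniform distribution, so variance and entropy split into one term per vertex. Color symmetry then allows these terms to be analyzed a few colors at a time. In our version, the term of a vertex $v$ compares $\sigma_v=a$ with $\sigma_v=b$, and these two conditional distributions are matched by swapping the Kempe component $K$ of $v$.

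We multiply this matching by a cutoff $F(K)$ that decreases slowly to zero. The resulting error is a covariance between $F(K)$ and the test function. By color symmetry, it equals an expected sum of martingale increments of the test function \emph{over the vertices of $K$ only}. Each edge belongs to exactly one Kempe component, so the errors of different roots overlap little. We absorb their sum into the left-hand side.

\begin{itemize}
\item \textbf{Entropy.} A cutoff at size $M=O(q^4)$ makes the error small enough for a crude summation.
\item \textbf{Variance.} We cut at a constant height $D$, so no factor depending on $q$ may be lost. Two estimates make this possible. A component reaches height $j$ with probability $O(1/j)$, uniformly in $G$ and $q$. Also, the edges can be weighted so that the Cauchy--Schwarz inequality costs only a constant, even across cliques of very different sizes. The relative error is then $O(\log^2D/D)$.
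\item \textbf{Combining the two.} Along a chain of the elimination order, Kempe components have width at most two. We apply the entropy inequality to a heavy chain, in the sense of Sleator and Tarjan~\cite{ST83}, and the variance inequality to the pieces attached to it. This gives Theorem~\ref{thm:main}.
\end{itemize}

Absorbing a covariance term in a martingale decomposition is a method of Lu and Yau~\cite{LY93}, and a related recursion was used on trees by Martinelli, Sinclair and Weitz~\cite{MSW04}. The plan of comparing Kempe swaps with the Glauber dynamics on chordal graphs is Heinrich's~\cite{Hei20}. Theorem~\ref{thm:compare} is a canonical path argument of the kind used in~\cite{BKMP05,Var18,Hei20}. The new ingredients are the truncation and the two estimates that are uniform in $q$.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts on chordal graphs and Markov chains.
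\item Section~\ref{sec:compare} proves Theorem~\ref{thm:compare}.
\item Section~\ref{sec:branching} studies Kempe components as branching processes.
\item Section~\ref{sec:tct} proves Theorem~\ref{thm:tct}.
\item Section~\ref{sec:mixing} proves Theorems~\ref{thm:main} and~\ref{thm:optimal}.
\item Section~\ref{sec:conclusion} lists open problems.
\end{itemize}

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Chordal Graphs}
We write $N(v)$ for the neighborhood of $v$. The vertices of a chordal graph can be numbered $1,\dots,n$ so that the set $N^-(v)$ of smaller neighbors of each vertex is a clique~\cite{FG65}. Fix such a numbering, and define
\[
N^+(v)=N(v)\setminus N^-(v),\qquad Q_v=N^-(v)\cup\{v\},\qquad r_v=q-|N^-(v)|.
\]
Let $T_v$ consist of $v$ and all vertices reached from $v$ by increasing paths. Call $U\subseteq V$ \emph{initial} if $N^-(u)\subseteq U$ for all $u\in U$. Examples are $\{1,\dots,v\}$, $V\setminus T_v$ and $(V\setminus T_v)\cup\{v\}$. Moving an initial set to the front of the order changes none of the sets $N^-(v)$.

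\begin{lemma}[Initial sets]\label{lem:initial}
Let $U$ be initial.
\begin{enumerate}
\item For every $x$, the vertices outside $T_x$ with a neighbor in $T_x$ are exactly those of $N^-(x)$.
\item The components of $G-U$ are the sets $T_x$ with $x\notin U$ and $N^-(x)\subseteq U$.
\item If $w\in U$, then $U\cup N(w)$ is initial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\notin T_x$ be adjacent to $y\in T_x$. Then $z<y$. If $y\neq x$, the predecessor of $y$ on an increasing path from $x$ lies in the clique $N^-(y)$, so it is also adjacent to $z$. Repeating this shows that $z\in N^-(x)$.

(2) Each such $T_x$ is connected and disjoint from $U$, so it is a component by~(1). Conversely, the smallest vertex $x$ of a component satisfies $N^-(x)\subseteq U$.

(3) If $y\in N(w)\setminus U$, then $w\in N^-(y)$, and hence $N^-(y)\subseteq N(w)\cup\{w\}$.
\end{proof}

\begin{lemma}[Consequences of the degree bound]\label{lem:degree}
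\leavevmode
\begin{enumerate}
\item If $w\in Q_x$, then $|N(w)\setminus Q_x|\leq r_x-2$. In particular, $r_x\geq|N^+(x)|+2$.
\item For every $w$, the $j$-th smallest of the numbers $r_x$, $x\in N^+(w)$, is at least $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $w$ has $q-r_x$ neighbors in $Q_x$ and at most $q-2$ in total. This gives~(1). For~(2), take $j$ vertices of $N^+(w)$ with the smallest values of $r$, and let $x$ be the first of them in the order. The other $j-1$ lie in $N(w)\setminus Q_x$, so $r_x\geq j+1$ by~(1).
\end{proof}

\subsection{Colorings and Kempe Components}
Let $A_v=[q]\setminus\sigma(N^-(v))$. This set has exactly $r_v$ elements for every proper $\sigma$. This is the property of simplicial vertices on which the induction in~\cite{WYZ26} rests.

\begin{lemma}[Sequential structure and color symmetry]\label{lem:seq}
Let $U$ be initial and $\sigma\sim\mu$.
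\begin{enumerate}
\item The restriction $\sigma_U$ is a uniform proper coloring of $G[U]$. Given $\sigma_U$, the other vertices can be colored in increasing order, each $v$ uniformly from $A_v$.
\item Given $\sigma_U$, the components $T_x$ of $G-U$ are colored independently. The law on $T_x$ depends only on the colors of $N^-(x)$, and it is invariant under permutations of $A_x$.
\item Let $y$ lie in such a component $T_x$. Then $\Pr[\sigma_y=c\mid\sigma_U]$ is at most $1/r_y$ for every color $c$, and at most $1/r_x$ for $c\in A_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $U$ to the front of the order. The sequential rule produces each proper coloring with probability $\prod_v1/r_v$, which gives~(1). Part~(2) follows from Lemma~\ref{lem:initial}. The two bounds in~(3) follow from~(1) and~(2), respectively.
\end{proof}

Fix two colors $a,b$, and call each the \emph{opposite} of the other. A clique contains at most two vertices with these colors. Hence each vertex of an $\{a,b\}$-component $K$ has at most one smaller neighbor in $K$, called its \emph{parent}. As $K$ is connected, it is a tree in which only the smallest vertex has no parent. We root $K$ at that vertex. Paths leaving the root are increasing, and $\hgt(K)$ denotes the largest number of edges on such a path.

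\subsection{Markov Chains and Functional Inequalities}
The relaxation time $T_{\mathrm{rel}}$ is the inverse spectral gap. The mixing time $T_{\mathrm{mix}}$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst start. Logarithms are natural unless a base is shown, and $\Ent f=\E[f\log f]-\E f\log\E f$.

For $S\subseteq V$, we write $\Var_S$ and $\Ent_S$ for variance and entropy given $\sigma_{V\setminus S}$. We put $\cE_S(g)=\sum_{v\in S}\E\Var_vg$. The form $\cF^S_{M,d}$ is defined like $\cF_{M,d}$, using only the components contained in $S$.

The Glauber dynamics has Dirichlet form $\cE/n$. So if $\Var f\leq A\,\cE(f)$ for all $f$, then $T_{\mathrm{rel}}\leq An$. The entropy counterpart is also standard; see~\cite{CMT15}.

\begin{lemma}\label{lem:lsi}
If $\Ent f\leq A\,\cE(\sqrt f)$ for all $f\geq0$, then $T_{\mathrm{mix}}\leq\lceil An\log(8n\log q)\rceil$.
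\end{lemma}

\begin{proof}
Since $\Var_v\sqrt f\leq\Ent_vf$, we have $\Ent f\leq A\sum_v\E\Ent_vf$. Updating $v$ lowers the entropy of a density $f$ by $\E\Ent_vf$. By convexity, one step therefore multiplies relative entropy by at most $1-1/(An)$. The initial relative entropy is at most $n\log q$, and Pinsker's inequality finishes the proof.
\end{proof}

\section{From Kempe Swaps to Single-Site Updates}\label{sec:compare}

We prove Theorem~\ref{thm:compare} in a localized form: for every graph and every $S\subseteq V$,
\begin{equation}\label{eq:compare}
\cF^S_{M,d}(g)\leq(qM)^{d+5}\,\cE_S(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compare} and~\eqref{eq:compare}]
Let $K\subseteq S$ be an $\{a,b\}$-component of $\sigma$ counted by $\cF^S_{M,d}$. We go from $\sigma$ to $\sigma^K$ by processing the vertices of $K$ in an order witnessing its width. To process $x$, do the following.
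\begin{itemize}
\item If $x$ has an unprocessed neighbor in $K$, \emph{park} $x$ by giving it an available color outside $\{a,b\}$. One exists because $x$ has at least two available colors and the opposite color is blocked.
\item Otherwise, all neighbors of $x$ in $K$ are parked. Give $x$ its color in $\sigma^K$.
\item In either case, then give each parked vertex with no unprocessed neighbor in $K$ its color in $\sigma^K$.
\end{itemize}
When a vertex receives its final color, each of its neighbors in $K$ is parked or has its own final color. Its neighbors outside $K$ use neither $a$ nor $b$. So every step gives a proper coloring. There are at most $2M$ steps, all distinct, and at most $d+1$ vertices are parked at any time.

Fix a step, which recolors a vertex $y$ in a coloring $\sigma'$. We count the pairs $(\sigma,K)$ that use it. There are at most $q^2/2$ choices of $\{a,b\}$. To recover $K$, start from $\{y\}$ and repeatedly add neighbors colored $a$ or $b$ in $\sigma'$. The resulting set lies in $K$. If it is not all of $K$, it has a parked neighbor. Specify one in at most $\Delta M$ ways, add it, and continue. This gives at most $(\Delta M+1)^{d+1}\leq(qM)^{d+1}$ choices of $K$. Finally, $\sigma$ agrees with $\sigma'$ outside $K$, and there are two possibilities on $K$.

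Since $\mu$ is uniform, the Cauchy--Schwarz inequality along each path gives
\[
\cF^S_{M,d}(g)\leq2M\cdot q^2(qM)^{d+1}\sum_{y\in S}\E\sum_c\bigl(g(\sigma)-g(\sigma^{y\to c})\bigr)^2,
\]
where $c$ ranges over the colors available at $y$, and $\sigma^{y\to c}$ is the recolored configuration. The term of $y$ is at most $2q\,\E\Var_yg$. As $q\geq4$, this proves~\eqref{eq:compare}.
\end{proof}

\begin{lemma}[Width of a tree]\label{lem:width}
A rooted tree $K$ has width at most $1+\min\{\hgt(K),\lfloor\log_2|K|\rfloor\}$.
\end{lemma}

\begin{proof}
List the vertices in depth-first preorder, visiting a largest subtree of each vertex last. Apart from the current vertex, a listed vertex with an unlisted neighbor is an ancestor at which the search entered a subtree other than the last. There are at most $\hgt(K)$ of these, and the subtree size at least halves at each of them.
\end{proof}

\section{Kempe Components as Branching Processes}\label{sec:branching}

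From now on $G$ is chordal. This section proves the two estimates that are uniform in $q$, Lemmas~\ref{lem:height} and~\ref{lem:weights}.

\subsection{The Branching Property}
Fix a color pair $\{a,b\}$.

\begin{definition}[Seeds]
A \emph{seed} is a triple $(U,\sigma_U,w)$, where $U$ is initial, $\sigma_U$ is proper and $w\in U$ has color $a$ or $b$. We require that, for every component $T_x$ of $G-U$ adjacent to $w$, the only vertex of $N^-(x)$ colored $a$ or $b$ is $w$.

Extend $\sigma_U$ according to $\mu$. The \emph{tree} of the seed consists of $w$ and the vertices reached from $w$ by $\{a,b\}$-colored paths whose other vertices lie outside $U$.
\end{definition}

Such a path starts with an increasing step. It stays increasing because parents are unique.

\begin{lemma}[Branching]\label{lem:branch}
Let $(U,\sigma_U,w)$ be a seed, and put $X=N(w)\setminus U$ and $U'=U\cup X$.
\begin{enumerate}
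\item Each $y\in X$ is a child of $w$ with probability at most $\min\{1/(|X|+1),\,1/r_y\}$.
\item Given $\sigma_{U'}$, every child $x$ forms a seed $(U',\sigma_{U'},x)$, whose tree is the subtree below $x$. These subtrees are conditionally independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T_z$ be the component of $G-U$ containing $y$. The color opposite to $\sigma_w$ lies in $A_z$. Also $X\subseteq N(w)\setminus N^-(z)$, so $|X|+1\leq r_z$ by Lemma~\ref{lem:degree}(1). Now apply Lemma~\ref{lem:seq}(3).

(2) The set $U'$ is initial. Let $T_y$ be a component of $G-U'$ adjacent to $x$, and let $T_z$ be the component of $G-U$ containing both. Then $N^-(y)\subseteq X\cup N^-(z)$, and $w\notin N^-(y)$ because $y\notin N(w)$. No vertex of $X\cup N^-(z)$ other than $w$ has color $\sigma_w$. So $x$ is the only vertex of the clique $N^-(y)$ colored $a$ or $b$. This proves the seed property. It also shows that different children are adjacent to different components of $G-U'$. Independence follows from Lemma~\ref{lem:seq}(2).
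\end{proof}

The tree $K$ of a seed is thus a multitype branching process whose types are seeds. The mean number of children is at most $|X|/(|X|+1)\leq1-1/q$. Moreover, the expected sum of $r_y$ over the children is at most $|X|\leq r_w$. Writing $K_j$ for the set of vertices at depth $j$, we obtain
\begin{equation}\label{eq:moments}
\E|K_j|\leq1,\qquad\E|K|\leq q,\qquad\E\sum_{y\in K_j}r_y\leq r_w.
\end{equation}

\subsection{A Uniform Bound on the Height}
A vertex attached to a large clique has a child with probability close to $1$. The next lemma shows that the process nevertheless has a fixed chance of dying within three generations. Put $\delta=4^{-6}$.

\begin{lemma}[Early extinction]\label{lem:extinction}
The tree of every seed has height at most $2$ with probability at least $\delta$.
\end{lemma}

\begin{proof}
We may assume that $X=N(w)\setminus U$ is nonempty. We first find a clique $Q$ such that
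\begin{equation}\label{eq:clique}
\sum_{y\in X\setminus Q}\frac1{r_y}\leq2,\qquad\text{and}\qquad\sum_{y\in N^+(z)\setminus Q}\frac1{r_y}\leq2\quad\text{for all }z\in Q.
\end{equation}
Let $y_0$ minimize $r_y$ over $X$. Given $y_i$, suppose that some $z\in Q_{y_i}$ has a neighbor $y\in N^+(z)$ with $r_y\leq r_{y_i}/2$. Then set $y_{i+1}=y$. The process stops at some $y_k$, and we take $Q=Q_{y_k}$.

Each $z\in Q$ has fewer than $r_{y_k}$ neighbors outside $Q$, and every $y\in N^+(z)$ has $r_y>r_{y_k}/2$. This gives the second bound. For the first, note that consecutive cliques share a vertex, so $|Q_{y_i}\setminus Q_{y_{i+1}}|\leq r_{y_{i+1}}$ by Lemma~\ref{lem:degree}(1). Likewise $|X\setminus Q_{y_0}|\leq r_{y_0}$, because $w\in Q_{y_0}$. Hence $|X\setminus Q|\leq\sum_ir_{y_i}\leq2r_{y_0}$, and the choice of $y_0$ gives the first bound.

Now color $V\setminus U$ in increasing order. Call $y\notin U\cup Q$ \emph{dangerous} if it has a smaller neighbor in $Q\cup\{w\}$ colored $a$ or $b$, and the opposite color lies in $A_y$. This is known before $y$ is colored. A dangerous vertex receives a color in $\{a,b\}$ with conditional probability $1/r_y\leq1/2$. Therefore
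\[
Y=\prod_{y\text{ dangerous}}\frac{\one{\sigma_y\notin\{a,b\}}}{1-1/r_y}
\]
has mean $1$. At most two vertices of $Q$ are colored $a$ or $b$, so~\eqref{eq:clique} shows that the sum of $1/r_y$ over dangerous vertices is at most $6$. Since $1-t\geq4^{-t}$ on $[0,1/2]$, we get $Y\leq4^6$, and so $\Pr[Y>0]\geq\delta$.

If $Y>0$, the tree lies in $Q\cup\{w\}$, because its first vertex outside this set would be dangerous. It then has at most three vertices.
\end{proof}

The following is a version of Kolmogorov's estimate for critical branching processes.

\begin{lemma}[Height bound]\label{lem:height}
For the tree $K$ of any seed and every integer $D\geq1$,
\[
\E\min\{\hgt(K)+1,D\}\leq\frac3\delta(1+\log D).
\]
\end{lemma}

\begin{proof}
Let $u_i$ be the largest value of $\Pr[\hgt(K)\geq3i]$ over all seeds. For $u\in[0,1]$ and an integer $Z\geq0$,
\[
1-(1-u)^Z\leq u(1-u)Z+u^2\one{Z\geq1}.
\]
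Apply this with $u=u_i$ and $Z=|K_3|$. We have $\E Z\leq1$ by~\eqref{eq:moments} and $\Pr[Z\geq1]\leq1-\delta$ by Lemma~\ref{lem:extinction}. The branching property gives $u_{i+1}\leq u_i-\delta u_i^2$. Hence $u_i\leq1/(1+\delta i)$, and so $\Pr[\hgt(K)\geq j]\leq3/(\delta(j+1))$. Sum over $0\leq j<D$.
\end{proof}

\subsection{Weights on the Edges}
Fix a vertex $v$, the colors $\sigma_{<v}$ of all smaller vertices, and distinct $a,b\in A_v$. Write $\E^a$ for expectation given these colors and $\sigma_v=a$. Let $K$ be the $\{a,b\}$-component of $v$. Then $(\{1,\dots,v\},\sigma_{\leq v},v)$ is a seed with tree $K$. Indeed, a clique in $\{1,\dots,v\}$ that contains $v$ lies in $Q_v$, where neither color appears except at $v$.

We define a weight $R(w,x)$, depending on $\sigma$, for each edge $wx$ with $w<x$. If $w$ has a smaller neighbor of color $\sigma_x$, call that neighbor $p$ and put $X=N^+(w)\setminus N(p)$. Otherwise put $p=w$ and $X=N^+(w)$. Then let
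\[
R(w,x)=(r_p+r_w+r_x)\sqrt{1+|X|/r_x}.
\]
For $x\in K\setminus\{v\}$ with parent $w$, we abbreviate $R(w,x)$ to $R_K(x)$.

\begin{lemma}[Edge weights]\label{lem:weights}
\leavevmode
\begin{enumerate}
\item For every proper coloring and every vertex $x$, we have $\sum_{w\in N^-(x)}1/R(w,x)\leq2$.
\item For every $j\geq1$, we have $\E^a\sum_{x\in K_j}R_K(x)\leq9r_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List $N^-(x)$ as $w_1>w_2>\cdots$, and split the indices into maximal intervals on which $p$ is constant. Consider one interval $\{s+1,\dots,s'\}$ and an index $t$ in it. We claim that
\begin{equation}\label{eq:groups}
s'-s\leq r_p,\qquad s\leq|X|\leq r_{w_t}.
\end{equation}
The bound $|X|\leq r_{w_t}$ holds because $X\subseteq N^+(w_t)$. If $p=w_t$, the interval has one element and $w_1,\dots,w_s\in X$, so the claim holds. Otherwise, the vertices of the interval lie in $N^+(p)$, which gives $s'-s\leq r_p$. Suppose that $p$ were adjacent to some $w_i$ with $i\leq s$. Then $p$ and $w_s$ would both lie in the clique $Q_{w_i}$. So $p$ would be a smaller neighbor of $w_s$, contradicting maximality of the interval. Thus $w_1,\dots,w_s\in X$, and~\eqref{eq:groups} follows.

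With $r=r_x$, the interval therefore contributes at most
\[
\frac{(s'-s)\sqrt r}{(s'+r)\sqrt{s+r}}\leq2\sqrt r\left(\frac1{\sqrt{s+r}}-\frac1{\sqrt{s'+r}}\right).
\]
These bounds telescope to at most $2$.

(2) Consider $w\in K$. For the edges to its children, $p$ is the parent of $w$, or $p=v$ if $w=v$. The initial set $U$ of the seed of $w$ consists of $1,\dots,v$ and the neighbors of the proper ancestors of $w$ in $K$. A proper ancestor adjacent to some $y\in N^+(w)$ is adjacent to $w$, so it is the parent. Hence the set $N(w)\setminus U$ in Lemma~\ref{lem:branch} equals the set $X$ in the definition of $R$.

Suppose that $m=|X|\geq1$. Lemma~\ref{lem:degree}(2) gives $\sum_{x\in X}r_x^{-1/2}\leq2\sqrt m$. By Lemma~\ref{lem:branch}(1), the expected total weight of the edges from $w$ to its children, given the seed, is at most
\[
\sum_{x\in X}\left(\frac{r_p+r_w}m+1\right)\left(1+\sqrt{\frac m{r_x}}\right)\leq3(r_p+r_w+m)\leq3r_p+6r_w.
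\]
Sum over $w\in K_{j-1}$. By~\eqref{eq:moments}, the expected sum of $r_w$ is at most $r_v$. The same holds for $r_p$. This is immediate when $j=1$. When $j\geq2$, it follows from~\eqref{eq:moments} at depth $j-2$, since every seed has at most one child on average.
\end{proof}

\section{Establishing Truncated Colorwise Tensorization}\label{sec:tct}

We prove the following localized form of Theorem~\ref{thm:tct}. The case $S=V$ is the theorem itself.

\begin{theorem}\label{thm:local}
There is an absolute constant $D$ such that, whenever $V\setminus S$ is initial,
\begin{align}
\E\Var_Sf&\leq6\,\cF^S_{q^D,D}(f)&&\text{for all }f,\label{eq:var}\\
\E\Ent_Sf&\leq24\,\cF^S_{216q^4,\infty}(\sqrt f)&&\text{for all }f\geq0.\label{eq:ent}
\end{align}
\end{theorem}

Move $V\setminus S$ to the front of the order. Averaging out simplicial vertices one at a time gives the martingale
\[
f_x=\E[f\mid\sigma_{\leq x}],\qquad d_x=f_x-f_{x-1}.
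\]
We use one of two cutoff functions $F$ on rooted trees, each with an associated parameter $\theta$:
\begin{align}
F(K)&=\max\{0,\,1-\hgt(K)/D\},&\theta&=\frac{9(1+\log D)}{\delta D};\label{eq:cutheight}\\
F(K)&=\max\{0,\,1-|K|/M\},&\theta&=\frac{3q}M.\label{eq:cutsize}
\end{align}

\subsection{The Error of a Cutoff}
Let $v,a,b,\E^a$ and $K$ be as in Lemma~\ref{lem:weights}. For $x>v$, the subtree $K_{<x}=K\cap\{1,\dots,x-1\}$ is determined by $\sigma_{<x}$. Call $x$ a \emph{candidate} if exactly one vertex $w\in N^-(x)$ is colored $a$ or $b$, and $w\in K$. Then $x\in K$ exactly when $x$ is a candidate and receives the color opposite to $\sigma_w$.

\begin{lemma}[Covariance identity]\label{lem:cov}
For either cutoff there are random variables $\theta_x$, determined by $\sigma_{<x}$, such that
\[
\Cov^a\bigl(f,F(K)\bigr)=\E^a\sum_{x\in K\setminus\{v\}}\theta_x\,d_x.
\]
They satisfy $|\theta_x|\leq\theta$, and $\theta_x=0$ unless $x$ is a candidate and $F(K_{<x})>0$.
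\end{lemma}

\begin{proof}
Put $\varphi_x=\E^a[F(K)\mid\sigma_{\leq x}]$, and fix $\sigma_{<x}$. By Lemma~\ref{lem:seq}(2), the coloring of $T_x$ is independent of the other remaining colors. Permuting the colors of $A_x\setminus\{a,b\}$ on $T_x$ preserves both its law and the tree $K$.

If $N^-(x)$ misses $K$, then $K$ cannot enter $T_x$. If both $a$ and $b$ appear on $N^-(x)$, then all colors of $A_x$ are interchangeable. In both cases $\varphi_x=\varphi_{x-1}$, and we set $\theta_x=0$. In the remaining case $x$ is a candidate, and $\varphi_x$ depends on $\sigma_x$ only through the event $x\in K$. Thus
\[
\varphi_x-\varphi_{x-1}=\theta_x\bigl(\one{x\in K}-1/r_x\bigr),
\]
where $\theta_x$ is the difference between the two values of $\varphi_x$. If $F(K_{<x})=0$, both values vanish. Orthogonality of martingale increments, together with $\E[d_x\mid\sigma_{<x}]=0$, gives the identity.

It remains to bound $\theta_x$ for a candidate $x$. Let $w$ be its neighbor in $K_{<x}$, and let $c$ be the color opposite to $\sigma_w$. The tree $K^\circ=K\setminus T_x$ is determined by the colors outside $T_x$, so its conditional law does not depend on $\sigma_x$. Also $F(K)\leq F(K^\circ)$. It therefore suffices to show that
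\begin{equation}\label{eq:loss}
\E^a\bigl[F(K^\circ)-F(K)\bigm|\sigma_U\bigr]\leq\theta,\qquad\text{where }U=(V\setminus T_x)\cup\{x\}.
\end{equation}

The tree $K$ enters $T_x$ only through children of $w$. Let $y_0$ minimize $r_y$ over $N^+(w)$. One child may be $x$, and at most one lies in $Q_{y_0}$. Any other child in $T_x$ is one of fewer than $r_{y_0}$ vertices outside $U$. Each of these has color $c$ with probability at most $1/r_{y_0}$. So, given $\sigma_U$, the expected number of children of $w$ in $T_x$ is at most $3$.

Now reveal the initial set $U'=U\cup N(w)$. Every component $T_z$ of $G-U'$ lies in $T_x$. Hence
\[
N^-(z)\subseteq N^-(x)\cup(T_x\cap U')\subseteq N(w)\cup\{w\}.
\]
Moreover $w\notin N^-(z)$, because $z\notin N(w)$. So $N^-(z)$ has no vertex of color $\sigma_w$ and at most one of color $c$. Each child $y\in T_x$ of $w$ therefore forms a seed $(U',\sigma_{U'},y)$, whose tree $K(y)$ is the subtree below $y$.

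For the height cutoff, $F(K^\circ)-F(K)\leq\sum_y\min\{\hgt(K(y))+1,D\}/D$. For the size cutoff, $F(K^\circ)-F(K)\leq\sum_y|K(y)|/M$. Lemma~\ref{lem:height} and~\eqref{eq:moments} give~\eqref{eq:loss} in the two cases.
\end{proof}

For an ordered pair of distinct colors $a,b\in A_v$, define
\[
J_{ab}=\E^a\bigl[F(K)\bigl(f(\sigma)-f(\sigma^K)\bigr)\bigr],\qquad C_{ab}=\Cov^a\bigl(f,F(K)\bigr).
\]

\begin{lemma}[One simplicial vertex]\label{lem:step}
If $\theta\leq1$, then
\[
\E[d_v^2\mid\sigma_{<v}]\leq\frac6{r_v^2}\sum_{a\neq b}\bigl(J_{ab}^2+2C_{ab}^2\bigr).
\]
\end{lemma}

\begin{proof}
Swapping $K$ is a bijection between the extensions of $\sigma_{<v}$ with $\sigma_v=a$ and those with $\sigma_v=b$. It preserves $K$. Hence $z=\E^aF(K)=\E^bF(K)$, and
\[
z\,(\E^af-\E^bf)=J_{ab}-C_{ab}+C_{ba}.
\]
Lemma~\ref{lem:height} or~\eqref{eq:moments} gives $z\geq1-\theta/3\geq1/2$. Thus $(\E^af-\E^bf)^2\leq12(J_{ab}^2+C_{ab}^2+C_{ba}^2)$. Now use
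\[
\E[d_v^2\mid\sigma_{<v}]=\frac1{2r_v^2}\sum_{a\neq b}(\E^af-\E^bf)^2.\qedhere
\]
\end{proof}

The Kempe components of $\sigma$ with root $v$ correspond to the colors $b\in A_v\setminus\{\sigma_v\}$. A component lies in $S$ exactly when its root does. So for any function $Y(\sigma,K)$,
\begin{equation}\label{eq:roots}
\sum_{v\in S}\E\biggl[\frac1{r_v}\sum_{a\neq b}\E^aY(\sigma,K)\biggr]=\E\sum_{K\subseteq S}Y(\sigma,K),
\end{equation}
where the last sum is over Kempe components of $\sigma$.

\subsection{Tensorization of Variance}

\begin{proof}[Proof of~\eqref{eq:var}]
Use the height cutoff~\eqref{eq:cutheight}. Since $D\theta^2\to0$ as $D\to\infty$, we can fix an absolute constant $D$ with $216D\theta^2\leq1/2$. A component with $F(K)>0$ has at most $q^D$ vertices, and it has width at most $D$ by Lemma~\ref{lem:width}. Jensen's inequality, \eqref{eq:roots} and $r_v\geq2$ give
\[
\sum_{v\in S}\E\biggl[\frac6{r_v^2}\sum_{a\neq b}J_{ab}^2\biggr]\leq3\,\cF^S_{q^D,D}(f).
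\]

In Lemma~\ref{lem:cov}, only vertices of depth at most $D$ contribute. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights}(2),
\[
C_{ab}^2\leq\theta^2\biggl(\E^a\sum_{j=1}^D\sum_{x\in K_j}R_K(x)\biggr)\biggl(\E^a\sum_{x\in K\setminus\{v\}}\frac{d_x^2}{R_K(x)}\biggr)\leq9D\theta^2r_v\,\E^a\sum_{x\in K\setminus\{v\}}\frac{d_x^2}{R_K(x)}.
\]
Every edge lies in exactly one Kempe component of $\sigma$. So~\eqref{eq:roots} and Lemma~\ref{lem:weights}(1) yield
\[
\sum_{v\in S}\E\biggl[\frac{12}{r_v^2}\sum_{a\neq b}C_{ab}^2\biggr]\leq108D\theta^2\,\E\sum_{x\in S}d_x^2\sum_{w\in N^-(x)}\frac1{R(w,x)}\leq\frac12\sum_{x\in S}\E d_x^2.
\]
Since $\E\Var_Sf=\sum_{x\in S}\E d_x^2$, summing Lemma~\ref{lem:step} over $v\in S$ gives
\[
\E\Var_Sf\leq3\,\cF^S_{q^D,D}(f)+\tfrac12\,\E\Var_Sf.\qedhere
\]
\end{proof}

\subsection{Tensorization of Entropy}

\begin{proof}[Proof of~\eqref{eq:ent}]
Use the size cutoff~\eqref{eq:cutsize} with $M=216q^4$. By continuity we may assume $f>0$. The chain rule for entropy and $\log t\leq t-1$ give
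\[
\E\Ent_Sf=\sum_{x\in S}\E\Bigl[f_x\log\frac{f_x}{f_{x-1}}\Bigr]\leq\Xi,\qquad\text{where }\Xi=\sum_{x\in S}\E\frac{d_x^2}{f_{x-1}}.
\]
We bound $\Xi$. Note that $\E^af+\E^bf\leq r_vf_{v-1}$ and $\E^af(\sigma^K)=\E^bf$. Factor $f(\sigma)-f(\sigma^K)$ as a difference of squares. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:J}
J_{ab}^2\leq2r_vf_{v-1}\,\E^a\Bigl[\one{|K|<M}\Bigl(\sqrt{f(\sigma)}-\sqrt{f(\sigma^K)}\Bigr)^2\Bigr].
\end{equation}

Let $I_x$ indicate that $x$ is a candidate and $|K_{<x}|<M$. Every such $x$ is adjacent to one of the first $M$ vertices of $K$, so $\sum_xI_x\leq qM$. Since $I_x$ is determined by $\sigma_{<x}$,
\[
\E^a\sum_{x>v}I_xf_{x-1}=\E^a\Bigl[f\sum_{x>v}I_x\Bigr]\leq qM\,r_vf_{v-1}.
\]
Lemma~\ref{lem:cov} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:C}
C_{ab}^2\leq\theta^2qM\,r_vf_{v-1}\,\E^a\sum_{x\in K\setminus\{v\}}\frac{d_x^2}{f_{x-1}}.
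\end{equation}

Divide Lemma~\ref{lem:step} by $f_{v-1}$, insert~\eqref{eq:J} and~\eqref{eq:C}, and sum using~\eqref{eq:roots}. A vertex $x$ is a non-root vertex of exactly $|N^-(x)|\leq q$ components. Hence
\[
\Xi\leq12\,\cF^S_{M,\infty}(\sqrt f)+12\theta^2q^2M\,\Xi.
\]
The last coefficient is $108q^4/M=1/2$. This completes the proof of Theorems~\ref{thm:local} and~\ref{thm:tct}.
\end{proof}

\section{Rapid Mixing of the Glauber Dynamics}\label{sec:mixing}

In this section, $C_1,C_2,\dots$ denote absolute constants. Combining~\eqref{eq:var} with~\eqref{eq:compare} gives
\begin{equation}\label{eq:poincare}
\E\Var_Sg\leq q^{C_1}\cE_S(g)\qquad\text{whenever }V\setminus S\text{ is initial}.
\end{equation}
This already proves Conjecture~\ref{conj} for chordal graphs. To get a mixing time nearly linear in $n$, we pass to entropy at the cost of one logarithm. We first compare the energy of a marginal with that of the original function.

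\begin{lemma}[Energy of a marginal]\label{lem:marginal}
Let $P\subseteq T\subseteq V$, and suppose that $W=(V\setminus T)\cup P$ is initial. For $f\geq0$, put $\bar f=\E[f\mid\sigma_W]$. Let $\cE'_P$ denote the form $\cE_P$ of the graph $G[W]$. Then
\[
\cE'_P\bigl(\sqrt{\bar f}\bigr)\leq q^{C_2}\,\cE_T(\sqrt f).
\]
\end{lemma}

\begin{proof}
Write $g=\sqrt f$. Fix $v\in P$, and let $S=S(v)$ be the union of the components of $G-W$ adjacent to $v$. Then $V\setminus S$ is initial. Let $\eta,\eta'$ be proper colorings of $G[W]$ that differ only at $v$. Let $B$ be the event that no neighbor of $v$ in $S$ has color $\eta_v$ or $\eta'_v$. By Lemmas~\ref{lem:seq}(1) and~\ref{lem:degree}(2), given either $\eta$ or $\eta'$, this event has probability at least
\[
\prod_{y\in N^+(v)}\Bigl(1-\frac1{r_y}\Bigr)\geq\prod_{j=1}^\Delta\frac j{j+1}\geq\frac1q.
\]
Given $B$, the law of $\sigma_S$ is the same under $\eta$ and $\eta'$. The coloring $\rho$ of $V\setminus(W\cup S)$ is independent of $\sigma_S$, and its law is also the same under both.

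Define $h_\eta(\rho)=\E[g\mid\eta,\rho,B]$. Every random variable $Y$ satisfies $\E(Y-\E[Y\mid B])^2\leq\Var Y/\Pr[B]$. This and Jensen's inequality give
\begin{align*}
\E\bigl[(g-h_\eta)^2\bigm|\eta\bigr]&\leq q\,\E[\Var_Sg\mid\eta],\\
\E\bigl[(h_\eta-h_{\eta'})^2\bigm|\eta\bigr]&\leq q\,\E\bigl[\mathbf 1_B\bigl(g(\sigma)-g(\sigma^{v\to\eta'_v})\bigr)^2\bigm|\eta\bigr].
\end{align*}
The number $\sqrt{\bar f(\eta)}$ is the $L^2$ norm of $g$ given $\eta$. Compare it in turn with the norms of $h_\eta$, of $h_{\eta'}$, and of $g$ given $\eta'$. The triangle inequality shows that $\bigl(\sqrt{\bar f(\eta)}-\sqrt{\bar f(\eta')}\bigr)^2$ is at most
\[
3q\Bigl(\E[\Var_Sg\mid\eta]+\E[\Var_Sg\mid\eta']+\E\bigl[\mathbf 1_B\bigl(g(\sigma)-g(\sigma^{v\to\eta'_v})\bigr)^2\bigm|\eta\bigr]\Bigr).
\]
Sum over $\eta'$ and average over the uniform coloring $\eta$. The term of $v$ in $\cE'_P(\sqrt{\bar f})$ is then at most $6q^2(\E\Var_Sg+\E\Var_vg)$. Apply~\eqref{eq:poincare} and sum over $v\in P$. Each component of $G-W$ is attached to a clique, so each vertex of $T\setminus P$ lies in at most $q$ of the sets $S(v)$.
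\end{proof}

\begin{lemma}[Entropy along heavy chains]\label{lem:heavy}
For every vertex $u$ and every $f\geq0$, the set $T=T_u$ satisfies
\[
\E\Ent_Tf\leq q^{C_3}(1+\log_2|T|)\,\cE_T(\sqrt f).
\]
\end{lemma}

\begin{proof}
We use induction on $|T|$. Put $u_1=u$. While $T_{u_i}\neq\{u_i\}$, let $u_{i+1}$ be the smallest vertex of a largest component of $G[T_{u_i}\setminus\{u_i\}]$. By Lemma~\ref{lem:initial}, this component is $T_{u_{i+1}}$. Let $P=\{u_1,u_2,\dots\}$. Every component of $G[T\setminus P]$ has the form $T_x$ and has at most $|T|/2$ vertices. In particular, $W=(V\setminus T)\cup P$ is initial.

Let $\bar f=\E[f\mid\sigma_W]$, and use primes for quantities defined on $G[W]$. The marginal of $\mu$ on $W$ is uniform. The chain rule, and tensorization of entropy for product measures, give
\begin{equation}\label{eq:chain}
\E\Ent_Tf=\E\Ent'_P\bar f+\E\Ent_{T\setminus P}f\leq\E\Ent'_P\bar f+\sum_x\E\Ent_{T_x}f,
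\end{equation}
where the sum is over the components $T_x$ of $G[T\setminus P]$.

Let $K\subseteq P$ be a Kempe component in $G[W]$, and list it in increasing order. Suppose that $u_j$ is the first vertex after some prefix. All vertices after the prefix lie in $T_{u_j}$, and all vertices of the prefix lie outside it. So the vertices of the prefix with a neighbor later in the list belong to the clique $N^-(u_j)$. There are at most two of them, and $K$ has width at most $2$.

The graph $G[W]$ is chordal, and $W\setminus P$ is initial in it. Apply~\eqref{eq:ent} to this graph, then~\eqref{eq:compare} with $d=2$, and then Lemma~\ref{lem:marginal}. We obtain
\[
\E\Ent'_P\bar f\leq24(216q^5)^7\,\cE'_P\bigl(\sqrt{\bar f}\bigr)\leq q^{C_3}\,\cE_T(\sqrt f),
\]
which fixes the constant $C_3$. By induction, the sum in~\eqref{eq:chain} is at most $q^{C_3}\log_2|T|\cdot\cE_T(\sqrt f)$. This sum is empty when $|T|=1$.
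\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:optimal}]
First suppose $q\geq3\Delta$. The classical coupling~\cite{Jer95,BD97} contracts Hamming distance by the factor $1-\frac1n\bigl(1-\frac\Delta{q-\Delta}\bigr)\leq1-\frac1{2n}$. Hence $T_{\mathrm{rel}}\leq2n$ and $T_{\mathrm{mix}}=O(n\log n)$.

Now suppose $q<3\Delta$. Inequality~\eqref{eq:poincare} with $S=V$ gives $T_{\mathrm{rel}}\leq q^{C_1}n$. The components of $G$ have the form $T_u$ and are colored independently. So Lemma~\ref{lem:heavy} gives
\[
\Ent f\leq q^{C_3}(1+\log_2n)\,\cE(\sqrt f).
\]
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:lsi}.

Finally, the components appearing in~\eqref{eq:ent} have width $O(\log q)$ by Lemma~\ref{lem:width}. Thus~\eqref{eq:ent} and~\eqref{eq:compare} give $\Ent f\leq q^{O(\log q)}\cE(\sqrt f)$. Theorem~\ref{thm:optimal} also follows from Lemma~\ref{lem:lsi}.
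\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

On chordal graphs with $q\geq\Delta+2$, colorwise tensorization can be restricted to Kempe components that single-site updates can simulate. This proves Jerrum's conjecture for the class, and it gives optimal mixing when the degree is bounded. Three questions remain.
\begin{itemize}
\item Is the mixing time on chordal graphs $O(n\log n)$ with an absolute constant? In our bound on the relaxation time, all dependence on $\Delta$ comes from Theorem~\ref{thm:compare}.
\item Do the results extend to list colorings with lists of size at least $\deg(v)+2$? Both the sequential structure and the covariance identity fail for general lists.
\item Which other graphs satisfy truncated colorwise tensorization of variance with bounded width? Theorem~\ref{thm:compare} holds for every graph, so even a polynomial constant would prove Conjecture~\ref{conj} for them.
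\end{itemize}

\end{document}
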